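\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Generalized $q$-Painlev\'e VI systems of type $(A_{2n+1}+A_1+A_1)^{(1)}$ via twisted polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Okubo and Suzuki obtained a birational action of the affine Weyl group of type $(A_{2n+1}+A_1+A_1)^{(1)}$ from cluster mutations, and identified three elements of its extension with known generalizations of the $q$-Painlev\'e VI equation.
In this article we give short self-contained proofs of both results.
We write the coefficients on an oriented cycle as ratios of consecutive edges of a twisted polygon on a line.
A mutation then deletes a point of the polygon, and the long mutation sequence defining a reflection becomes the inversion $c\mapsto1/c$.
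Two crossing reflections become monomial maps in common coordinates, where their commutativity is evident.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

The six Painlev\'e equations came out of the classification of second order differential equations whose branch points are fixed.
Their discrete counterparts were classified by Sakai \cite{Sak1} in terms of rational surfaces, and their time evolutions are translations in affine Weyl groups.
One of them is the $q$-Painlev\'e VI equation of Jimbo and Sakai \cite{JS}, whose symmetry is of type $D_5^{(1)}$.

Cluster algebras supply many birational actions of such groups \cite{BGM}.
We only need the mutation of coefficients \cite{FZ}.
Let $Q$ be a quiver without loops or $2$-cycles, with an indeterminate $y_i$ at each vertex $i$.
The mutation $\mu_k$ adds an arrow $i\to j$ for every path $i\to k\to j$, reverses the arrows at $k$ and cancels $2$-cycles.
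It replaces $y_k$ by $y_k^{-1}$, multiplies $y_i$ by $1+y_k$ for each arrow $i\to k$, and divides $y_i$ by $1+y_k^{-1}$ for each arrow $k\to i$.
A word in mutations and permutations of vertices which preserves $Q$ defines an automorphism of the field $K=\mathbb{Q}(\boldsymbol y)$.

Higher order versions of the $q$-Painlev\'e VI equation include the $q$-Garnier system \cite{Sak2}, the system $q$-$P_{(n+1,n+1)}$ \cite{Suz1} and a system of Tsuda \cite{T}.
Okubo and Suzuki \cite{OS} unified them by means of a quiver with $4n+4$ vertices.
They proved that certain mutation sequences generate three commuting affine Weyl groups \cite[Theorem 3.1]{OS}, and that the three systems arise from the resulting extended group \cite[Theorem 4.1]{OS}.
Their proofs follow every coefficient and arrow through the sequences and then compose the resulting rational functions.

In this article we prove both theorems, as Theorems \ref{Thm:Weyl} and \ref{Thm:Systems}, by a change of variables which removes those calculations.
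A single induction identifies a reflection with the inversion of a polygon.
It gives at once the invariance of the quiver, the closed formula and the independence of the order of the mutations.
The commutativity of the two groups of type $A_1^{(1)}$ then reduces to the invariance of one product of three factors, displayed in \eqref{Eq:Key}.
The same coordinates explain the three systems.
For instance, the sums $F_i$ and $G_i$ in $q$-$P_{(n+1,n+1)}$ are, up to normalization, points of two polygons.
The only outside result we use is the faithfulness of the reflection representation of a Coxeter group.

\begin{rem}
The closest earlier work is that of Masuda, Okubo and Tsuda \cite{MOT}, who treat much more general quivers.
They prove successively a criterion for the invariance of the quiver, a formula for the reflection, its rotational and permutation symmetries, and separate theorems on intersecting and hinged cycles.
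The idea of shortening a cycle by a mutation is taken from there; see also \cite{GS,ILP}.
Here the first three steps merge into Proposition \ref{Prop:Cycle}, and no further mutation is performed after it.
Another approach to Weyl group relations \cite{IIO} makes use of the periodicity theorem for tropical seeds, which we do not need.
\end{rem}

\begin{rem}
The inversion of a polygon is the rank one case of the change of framing at a puncture, due to Fock and Goncharov \cite{FG} and realized by mutations by Goncharov and Shen \cite{GS}.
For twisted polygons on the projective line, see \cite{AFIT}.
Proving braid relations by refactorizing matrices is a standard idea \cite{Izo,KNY}.
A factorized Lax matrix for the $q$-Garnier system was given by Ormerod and Rains \cite{OR}, and a Lax form for the whole group by Suzuki \cite{Suz2}.
Our contribution is the proof obtained by using the polygons of two crossing cycles simultaneously.
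\end{rem}

This article is organized as follows.
In Section \ref{Sec:Cycle}, we describe the reflection along a cycle.
In Section \ref{Sec:Weyl}, we state the theorem on the Weyl groups, whose whole proof is contained in Sections \ref{Sec:Cycle}, \ref{Sec:Weyl} and Appendices \ref{App:Cycle}, \ref{App:Weyl}.
In Section \ref{Sec:Systems}, we introduce three elements of the extended group, and in Sections \ref{Sec:DS}, \ref{Sec:Garnier} and \ref{Sec:Tsuda} we identify them with the three systems.

\section{Affine Weyl groups and reflections along cycles}\label{Sec:Cycle}

Write $\mathbb{Z}_N=\mathbb{Z}/N\mathbb{Z}$.
For $N\geq3$, the group $W(A^{(1)}_{N-1})$ has involutions $r_i$ $(i\in\mathbb{Z}_N)$ as generators, subject to $(r_ir_{i+1})^3=1$ and $r_ir_j=r_jr_i$ for $j\neq i\pm1$.
It acts faithfully on the root lattice \cite[Corollary 5.4]{Hum}.
In multiplicative notation, $r_j$ inverts the simple root $\alpha_j$, multiplies $\alpha_{j\pm1}$ by $\alpha_j$ and fixes the others.
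The group $W(A_1^{(1)})$ is generated by two involutions whose product has infinite order.

Let $C=\mathbb{Z}_m$ $(m\geq2)$ be a set of vertices of a quiver $Q$.
We call $C$ an \emph{admissible cycle} if the following conditions hold.
\begin{itemize}
\item
The arrows inside $C$ are exactly $k+1\to k$.
For $m=2$ these cancel, so there are none.
\item
Each vertex $h\notin C$ is joined to $C$ either by no arrow or by exactly two arrows $a\to h\to b$.
In the latter case we choose integer representatives with $a<b<a+m$.
\end{itemize}

Put $\beta=\prod_{k\in C}y_k$.
Define $p_k$ $(k\in\mathbb{Z})$, up to a common factor, by $y_k=p_k/p_{k+1}$, and set
\begin{equation}\label{Eq:Sum}
	c_k=\frac{p_{k+1}+\dots+p_{k+m}}{1-\beta^{-1}}.
\end{equation}
Since $p_{k+m}=p_k/\beta$, we have $c_{k-1}-c_k=p_k$.
Hence
\begin{equation}\label{Eq:Polygon}
	y_k=\frac{c_{k-1}-c_k}{c_k-c_{k+1}},\qquad c_{k+m}=\frac{c_k}{\beta}.
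\end{equation}
We call $(c_k)$ the \emph{polygon} of $C$.
By \eqref{Eq:Sum} and \eqref{Eq:Polygon}, the $m$ ratios $c_k/c_{k-1}$ generate the field $\mathbb{Q}(y_k\mid k\in C)$, so they are algebraically independent.
We can therefore define an involution $\sigma_C$ of $K$ by
\begin{equation}\label{Eq:Sigma}
	\sigma_C\left(\frac{c_i}{c_j}\right)=\frac{c_j}{c_i},\qquad
	\sigma_C(y_h)=y_h\,\frac{c_a}{c_b}\quad(a\to h\to b),
\end{equation}
the coefficients of vertices outside $C$ and not joined to it being fixed.
Substituting $1/c$ for $c$ in \eqref{Eq:Polygon} gives
\begin{equation}\label{Eq:Rules}
	\frac{\sigma_C(y_k)}{y_k}=\frac{c_{k+1}}{c_{k-1}},\qquad
	\frac{\sigma_C(1+y_k)}{1+y_k}=\frac{c_k}{c_{k-1}},\qquad
	\frac{\sigma_C(1+y_k^{-1})}{1+y_k^{-1}}=\frac{c_k}{c_{k+1}},
\end{equation}
and $\sigma_C(\beta)=\beta^{-1}$.

\begin{prop}\label{Prop:Cycle}
Let $k_1,\dots,k_m$ be the vertices of an admissible cycle $C$, in any order.
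Then the word
\begin{equation}\label{Eq:Word}
	\mu_{k_1}\cdots\mu_{k_{m-1}}\,(k_{m-1},k_m)\,\mu_{k_{m-1}}\cdots\mu_{k_1}
\end{equation}
takes $(Q,\boldsymbol y)$ to $(Q,\sigma_C(\boldsymbol y))$.
\end{prop}

We prove this proposition in Appendix \ref{App:Cycle}.

\section{Birational representation of type $(A_{2n+1}+A_1+A_1)^{(1)}$}\label{Sec:Weyl}

Let $n\geq1$ and $N=2n+2$.
From now on $Q$ is the quiver with vertices $u_i,v_i$ $(i\in\mathbb{Z}_N)$ and arrows
\[
	u_{i+1}\to u_i,\qquad v_{i+1}\to v_i,\qquad u_i\to v_{i+1},\qquad v_i\to u_{i+1}.
\]
We use the same letter for a vertex and its coefficient.
In the numbering of \cite{OS},
\[
	(u_{2i},\,v_{2i},\,u_{2i+1},\,v_{2i+1})=(y_{2i+1},\,y_{2i+2},\,y_{2i+2n+3},\,y_{2i+2n+4})\quad(i=0,\dots,n),
\]
and $u_i$ is the dependent variable $\varphi_i$.

The following sets are admissible cycles, when suitably oriented.
The reflections of \cite{OS} are the words \eqref{Eq:Word} for them, and the multiplicative simple roots are the products of their coefficients.
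\[\renewcommand{\arraystretch}{1.2}\begin{array}{|c|c|c|}\hline
	\text{Cycle}&\text{Reflection}&\text{Root}\\\hline
	u_j,\,v_j&r_j&\alpha_j\\
	u_0,v_1,u_2,v_3,\dots,v_{N-1}&s_0&\beta_0\\
	v_0,u_1,v_2,u_3,\dots,u_{N-1}&s_1&\beta_1\\
	u_0,u_1,\dots,u_{N-1}&s'_0&\beta'_0\\
	v_0,v_1,\dots,v_{N-1}&s'_1&\beta'_1\\\hline
\end{array}\]
By Proposition \ref{Prop:Cycle}, each of these words preserves $Q$ and acts as the involution $\sigma_C$.
We put $q=\prod_i\alpha_i=\beta_0\beta_1=\beta'_0\beta'_1$ and $t=\beta'_0$.
Products of transformations are compositions of automorphisms of $K$, so our words are the reverses of those in \cite{OS}.

\begin{thm}\label{Thm:Weyl}
The groups
\[
	G=\langle r_0,\dots,r_{2n+1}\rangle,\qquad H=\langle s_0,s_1\rangle,\qquad H'=\langle s'_0,s'_1\rangle
\]
are isomorphic to $W(A^{(1)}_{2n+1})$, $W(A_1^{(1)})$ and $W(A_1^{(1)})$ respectively.
Every element of one of them commutes with every element of the other two.
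\end{thm}

We prove this theorem in Appendix \ref{App:Weyl}.
The rest of this section records the actions of the generators.

The quiver has three evident symmetries.
The first, $\pi$, raises all indices by one.
The second, $\iota$, exchanges $u_i$ and $v_i$ for all $i$.
The third, $\varrho$, changes the sign of each index and exchanges the letters $u,v$ when the index is odd.
The diagram automorphisms $\pi,\pi',\rho$ of \cite{OS} are $\pi,\pi\iota,\iota\varrho$.
Since $\sigma_C$ depends only on $C$, conjugation by these symmetries permutes the reflections as it permutes the cycles:
\begin{equation}\label{Eq:Conj}
\begin{aligned}
	\pi&:(r_j,s_k,s'_k)\mapsto(r_{j+1},s_{k+1},s'_k),\\
	\iota&:(r_j,s_k,s'_k)\mapsto(r_j,s_{k+1},s'_{k+1}),\\
	\varrho&:(r_j,s_k,s'_k)\mapsto(r_{-j},s'_k,s_k)\qquad(j\in\mathbb{Z}_N,\ k\in\mathbb{Z}_2).
\end{aligned}
\end{equation}

Let $(c_i)$ be the polygon of the cycle $(u_i)$.
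Since $u_{i-1}\to v_i\to u_{i+1}$, we have
\begin{equation}\label{Eq:s}
	s'_0(u_i)=u_i\,\frac{c_{i+1}}{c_{i-1}},\qquad s'_0(v_i)=v_i\,\frac{c_{i-1}}{c_{i+1}}.
\end{equation}
Thus $s'_0$ fixes every $\alpha_i$, and by \eqref{Eq:Conj} so do $s'_1,s_0,s_1$.
Substituting \eqref{Eq:Sum} in \eqref{Eq:s} gives the explicit formulas of \cite{OS}.

The word $r_j$ contains only two mutations.
It sends $(u_j,v_j)$ to $(1/v_j,1/u_j)$, multiplies $u_{j+1}$ and $v_{j-1}$ by $\alpha_j\chi_j$, divides $u_{j-1}$ and $v_{j+1}$ by $\chi_j$, and fixes the remaining coefficients, where
\begin{equation}\label{Eq:Chi}
	\chi_j=\frac{1+u_j^{-1}}{1+v_j}=\frac{1+u_j}{\alpha_j+u_j}.
\end{equation}
To put this in matrix form, adjoin indeterminates $p_1,p'_1$ to $K$ and define, for $i\in\mathbb{Z}$,
\[
	u_i=\frac{p_i}{p_{i+1}},\qquad v_i=\frac{p'_i}{p'_{i+1}},\qquad e_i=p_ip'_i,\qquad
	P_i=\begin{pmatrix}0&p_i\\p'_i&0\end{pmatrix}.
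\]
Then $\alpha_i=e_i/e_{i+1}$, $e_{i+N}=e_i/q$ and $P_i^2=e_i$.
The enlarged field is generated by $\beta'_0,\beta'_1$ and the entries of $P_1,\dots,P_N$.
The map $\pi$ extends to it by $P_i\mapsto P_{i+1}$.
The map $r_j$ extends to it by
\begin{equation}\label{Eq:r}
	(p_j,p_{j+1},p'_j,p'_{j+1})\mapsto\left(\kappa p'_{j+1},\,\kappa p'_j,\,\frac{p_{j+1}}{\kappa},\,\frac{p_j}{\kappa}\right),\qquad
	\kappa=\frac{p_j+p_{j+1}}{p'_j+p'_{j+1}},
\end{equation}
for every integer in the class of $j$ modulo $N$, with the other $P_i$ and $\beta'_0,\beta'_1$ fixed.
We read off that
\begin{equation}\label{Eq:Inv}
	r_j\text{ exchanges }e_j,e_{j+1}\text{ and fixes }P_j+P_{j+1},\ P_jP_{j+1},\ P_{j+1}P_j.
\end{equation}

\section{Generalized $q$-Painlev\'e VI systems}\label{Sec:Systems}

In our order of composition, and after using \eqref{Eq:Conj}, the three transformations considered in \cite{OS} are
\[
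	\tau_1=s_0\,s'_0\,\iota,\qquad
	\tau_2=\gamma\,\pi^2\,\gamma',\qquad
	\tau_3=(\pi\,r_0\,r_2\cdots r_{2n})^2,
\]
where
\[
	\gamma=(r_{2n+1}\cdots r_2\,r_1)(r_{n+1}\cdots r_3\,r_2),\qquad
	\gamma'=r_{2n+1}\cdots r_{n+2}\,r_{n+1}.
\]
Following the indices through these words with \eqref{Eq:Inv}, we find $\gamma(e_1)=e_N$ and $\gamma(e_2)=e_{n+1}$.
Likewise $\tau_2$ divides $e_{n+1}$ and $e_N$ by $q$, and fixes $t$ and the other $e_i$ with $1\leq i\leq N$.
Finally, $\tau_3(e_{2i})=e_{2i+4}$ and $\tau_3(e_{2i+1})=e_{2i+1}$.

\begin{thm}\label{Thm:Systems}
The three transformations yield the following systems.
\begin{itemize}
\item $\tau_1$ yields $q$-$P_{(n+1,n+1)}$; see Theorem \ref{Thm:DS}.
\item $\tau_2$ yields the $q$-Garnier system; see Theorem \ref{Thm:Garnier}.
\item $\tau_3$ yields Tsuda's system; see Theorem \ref{Thm:Tsuda}.
\end{itemize}
\end{thm}

The changes of variables in Sections \ref{Sec:DS} and \ref{Sec:Tsuda} are those found in \cite{OS}.
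Fractional powers are adjoined where they occur.

\section{$\tau_1$: the system $q$-$P_{(n+1,n+1)}$}\label{Sec:DS}

The system has parameters $a_i,b_i$ $(1\leq i\leq n+1)$, an independent variable $t$ and unknowns $f_i,g_i$ $(1\leq i\leq n)$.
Put $f_0=t$ and define $g_0$ by
\begin{equation}\label{Eq:Norm}
	q^{(n-2)/2}\,t\,g_0\,g_1\cdots g_n=1.
\end{equation}
Extend all indices to $\mathbb{Z}$ by the rule that adding $n+1$ to $i$ divides $a_i,b_i,g_i$ by $q$ and $f_i$ by $t$.
With a bar denoting the shift $t\mapsto qt$, the system is
\begin{equation}\label{Eq:DS}
	f_i\,\overline f_i=q\,t\,\frac{F_i\,F_{i+1}\,\overline E_i}{F_{n+1}\,F_1\,\overline E_0},\qquad
	g_i\,\overline g_i=\frac{F_{i+1}\,G_i}{F_i\,G_{i+1}}\qquad(i=1,\dots,n),
\end{equation}
where
\begin{gather*}
	E_i=\left(\frac{b_i}{g_i}-1\right)(g_i-a_{i+1}),\qquad F_i=t\sum_{j=i}^{i+n}f_j,\\
	G_i\prod_{k=1}^{i-1}b_ka_{k+1}=\sum_{j=i}^{n+1}\eta_j+q^{n-1}t\prod_{k=0}^{n}b_ka_{k+1}\sum_{j=1}^{i-1}\eta_j\qquad(1\leq i\leq n+1),\\
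	\eta_j=f_j\,\frac{g_{j+1}\cdots g_n}{g_1\cdots g_{j-1}}\prod_{k=1}^{j-1}b_ka_{k+1}\quad(1\leq j\leq n),\qquad
	\eta_{n+1}=q^{n/2}t\prod_{k=1}^{n}b_ka_{k+1}.
\end{gather*}

We also recall its symmetries $\tilde r_j,\tilde\pi$ \cite{OS,Suz1}.
With each of $\mathsf x,\mathsf y,\mathsf z$ standing for the letter $a$ or $b$, set
\[
	R_j^{\mathsf{xyz}}=\frac{g_j-\mathsf x_j}{f_j}+\frac{\mathsf y_j\,b_{j-1}/g_{j-1}-\mathsf z_j}{f_{j-1}}.
\]
The map $\tilde r_{2j}$ exchanges $b_j,a_{j+1}$ and fixes $t$ and all $f_i,g_i$.
The map $\tilde r_{2j-1}$ exchanges $a_j,b_j$, fixes $t$, and multiplies $f_{j-1},f_j,g_{j-1},g_j$ by
\begin{equation}\label{Eq:Back}
	\frac{R_j^{bab}}{R_j^{baa}},\qquad\frac{R_j^{aaa}}{R_j^{baa}},\qquad\frac{R_j^{bbb}}{R_j^{baa}},\qquad\frac{R_j^{baa}}{R_j^{bbb}}
\end{equation}
respectively.
Here indices are read modulo $n+1$, and all $f_i$ are afterwards rescaled by a common factor to restore $f_{n+1}=1$.
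Next set
\[
	R^*_i=\frac tq-1+\frac{f_i}{b_i-g_i}\sum_{j=i}^{i+n}\left(1-\frac{a_{j+1}}{g_j}\right)\frac{b_j-g_j}{f_j},
\]
\[
	X_i=(g_iR_i^*-b_{i+1}R^*_{i+1})\left(R^*_{i+1}+1-\frac tq\right)\frac{b_{i+1}-g_{i+1}}{f_{i+1}}.
\]
The map $\tilde\pi$ sends $(a_i,b_i)$ to $(b_i/\lambda,a_{i+1}/\lambda)$, where $\lambda^{n+1}=q^n\prod_{i=1}^{n+1}a_ib_i$, and
\begin{equation}\label{Eq:Pi}
	\tilde\pi(t)=\frac{q^2}{t},\qquad
	\tilde\pi(f_i)=\frac{q^2}{t}\frac{X_i}{X_0},\qquad
	\tilde\pi\left(\frac{g_i}{b_i}\right)=\frac{b_{i+1}R^*_{i+1}}{g_iR_i^*}.
\end{equation}

\begin{thm}\label{Thm:DS}
Set
\[
	a_i=e_{2i-1},\qquad b_i=e_{2i},\qquad t=\beta'_0,\qquad
	f_i=\frac{p_{2i}+p_{2i+1}}{p_N+p_{N+1}},\qquad g_i=-\frac{b_i}{u_{2i}},
\]
and fix the common scale of the $e_i$ by \eqref{Eq:Norm}.
Then the action of $\tau_1$ is equivalent to system \eqref{Eq:DS}.
Moreover, $r_j$ acts as $\tilde r_j$ and $\pi s'_1$ acts as $\tilde\pi$.
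\end{thm}

We prove this theorem in Appendix \ref{App:DS}.

\section{$\tau_2$: the $q$-Garnier system}\label{Sec:Garnier}

The $q$-Garnier system \cite{Sak2} is a deformation of an equation $Y(qz)=A(z)Y(z)$ with a $2\times2$ polynomial matrix $A$.
It multiplies two zeros of $\det A$ and the eigenvalues of $A(0)$ by $q$, and it keeps the other zeros and the eigenvalues of the leading coefficient.
Its inverse is given by a gauge matrix of degree one whose determinant vanishes at those two zeros.
Set
\[
	\Lambda_i(z)=\begin{pmatrix}z+p_{2i}\,p'_{2i-1}&z\,(p_{2i-1}+p_{2i})\\p'_{2i-1}+p'_{2i}&z+p'_{2i}\,p_{2i-1}\end{pmatrix},\qquad
	D=\begin{pmatrix}1&0\\0&t^{-1}\end{pmatrix},
\]
\[
	A(z)=D\,\Lambda_{n+1}(z)\cdots\Lambda_1(z),\qquad B(z)=\gamma(\Lambda_1(z)).
\]

\begin{thm}\label{Thm:Garnier}
We have
\begin{equation}\label{Eq:Lax}
	\tau_2(A(z))\,B(z)=q^{-1}B(qz)\,A(z),
\end{equation}
and the following properties hold.
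\begin{enumerate}
\item $A$ has degree $n+1$, and its leading coefficient has eigenvalues $1$ and $t^{-1}$.
\item Under \eqref{Eq:Norm}, the eigenvalues of $(-1)^{n+1}A(0)$ are $q^{n/2}\prod_{i=1}^{n+1}a_ib_i$ and $q^{-n/2}t^{-1}$.
\item $\det A=t^{-1}\prod_{j=1}^N(z-e_j)$.
\item $B$ has degree one and $\det B=(z-e_{n+1})(z-e_N)$.
\item For given $q$, the matrix $A$ up to constant conjugation, with the above eigenvalues and zeros labeled, determines all $u_i,v_i$.
\end{enumerate}
Thus $\tau_2$ is the inverse of the $q$-Garnier evolution in the direction $(e_{n+1},e_N)$.
\end{thm}

We prove this theorem in Appendix \ref{App:Garnier}.

\begin{rem}
In \cite[Theorem 6.1]{OS} a pair of $2\times2$ matrices is extracted from an auxiliary Lax pair of size $2n+2$ by a $q$-Laplace transformation.
We bypass that auxiliary pair.
To obtain the normalization used there, put $\mathcal A(z)=(-1)^{n+1}A(a_1z)$ and $\mathcal B(z)=t^{1/N}B(a_1z)$, and follow $\tau_2$ by the scaling $p'_i\mapsto q^{1/(n+1)}p'_i$ which restores \eqref{Eq:Norm}.
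The scaling multiplies $\mathcal A$ by $q$, so \eqref{Eq:Lax} becomes $\tau_2(\mathcal A)\mathcal B=\mathcal B(qz)\mathcal A$, and (1)--(4) become the four properties listed there.
For $n=2m$ we have $e_{n+1}=a_{m+1}$, which is printed there as $a_m$.
\end{rem}

\section{$\tau_3$: Tsuda's $q$-Painlev\'e system}\label{Sec:Tsuda}

Put $\varepsilon=q^{1/(n+1)}$.
The system of \cite[Section 3.4]{T}, in the form used in \cite{OS}, has independent variables $\boldsymbol t=(t_0,t_1)$, parameters $C_{i,j}$, unknowns $f_{i,j}$ for $i+j\equiv n\pmod 2$ and unknowns $g_{i,j}$ for the other parity.
With $T_l=t_l^{1/(n+1)}$ and a bar for the shift $\boldsymbol t\mapsto q\boldsymbol t$, it reads
\begin{equation}\label{Eq:Tsuda}
\begin{split}
	\overline f_{i,j}&=\frac{C_{i,j}}{C_{i,j+1}}\,
	\frac{(g_{i+1,j}+T_1)(g_{i,j+1}+C_{i,j+1}/T_0)}{(g_{i,j+1}+T_1)(g_{i+1,j}+C_{i+1,j}/T_0)}\,f_{i+1,j+1},\\
	\overline g_{i,j}&=\frac{C_{i+1,j}}{C_{i+1,j+1}}\,
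	\frac{(\overline f_{i+1,j}+\varepsilon T_0)(\overline f_{i,j+1}+C_{i,j+1}/T_1)}{(\overline f_{i,j+1}+\varepsilon T_0)(\overline f_{i+1,j}+C_{i+1,j}/T_1)}\,g_{i+1,j+1}.
\end{split}
\end{equation}
The constraints are $C_{i,j}C_{i+1,j+1}=C_{i+1,j}C_{i,j+1}$ and $\prod_{i=0}^nf_{i,n-i+2k}=\prod_{i=0}^ng_{i,n-i+2k-1}=1$.

We first compute $\tau_3=\psi^2$, where $\psi=\pi r_0r_2\cdots r_{2n}$.
The formulas preceding \eqref{Eq:Chi} give $\psi(u_{2i})=1/v_{2i+1}$, $\psi(v_{2i})=1/u_{2i+1}$ and
\[
	\psi(u_{2i+1})=u_{2i+2}\,\alpha_{2i+1}\frac{\chi_{2i+1}}{\chi_{2i+3}},\qquad
	\psi(v_{2i+1})=v_{2i+2}\,\alpha_{2i+3}\frac{\chi_{2i+3}}{\chi_{2i+1}}.
\]
Write a tilde for $\tau_3$.
Then $\psi(u_{2i+1})=1/\tilde v_{2i}$ and $\psi(v_{2i+1})=1/\tilde u_{2i}$, so $\psi(\alpha_{2i+1})=1/\tilde\alpha_{2i}$ and $\psi(\chi_{2i+1})=1/\tilde\chi_{2i}$.
Hence
\begin{equation}\label{Eq:Tau3}
	\tilde u_{2i}=\tilde\alpha_{2i}\,\alpha_{2i+1}\frac{\chi_{2i+1}}{\chi_{2i+3}}\,u_{2i+2},\qquad
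	\frac{1}{\tilde v_{2i+1}}=\tilde\alpha_{2i+2}\,\frac{\tilde\chi_{2i+2}}{\tilde\chi_{2i}}\,u_{2i+3},
\end{equation}
and the action on the $e_i$ gives
\begin{equation}\label{Eq:Tau3par}
	\tilde\alpha_{2i}\,\alpha_{2i+1}\,\alpha_{2i+2}\,\alpha_{2i+3}=1,\qquad
	\tilde\alpha_{2i}\,\tilde\alpha_{2i+1}\,\tilde\alpha_{2i+2}\,\alpha_{2i+3}=1.
\end{equation}

Now set
\[
	t_0=\prod_{i=0}^n\frac1{u_{2i}},\qquad t_1=\prod_{i=0}^nv_{2i+1},\qquad
	\xi_{2i}=T_0T_1\,\alpha_{2i},\qquad\xi_{2i+1}=\frac{\alpha_{2i+1}}{T_0T_1}.
\]
By \eqref{Eq:Tau3} and \eqref{Eq:Tau3par}, $\tilde{\boldsymbol t}=q\boldsymbol t$ and $\tilde{\boldsymbol\xi}$ depends on $\boldsymbol\xi$ alone.
The action on the $e_i$ also shows that $\tau_3^l(\boldsymbol\xi)=\boldsymbol\xi$ whenever $n+1$ divides $2l$.
A solution of $\tau_3$ is a family of coefficients, depending on $(\boldsymbol t,\boldsymbol\xi)$, on which the substitution $(\boldsymbol t,\boldsymbol\xi)\mapsto(q\boldsymbol t,\tilde{\boldsymbol\xi})$ acts as $\tau_3$.

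\begin{thm}\label{Thm:Tsuda}
Given a solution of $\tau_3$, define for $j=n-i+2k$
\[
	f_{i,j}=T_0\,u_{2i},\qquad g_{i,j-1}=\frac{T_1}{v_{2i+1}},\qquad
	C_{i,j}=\frac{\xi_{2i}}{\varepsilon},\qquad C_{i,j-1}=\frac1{\xi_{2i+1}},
\]
where the right-hand sides are evaluated at $(\boldsymbol t,\tau_3^{-k}(\boldsymbol\xi))$.
These quantities depend only on $i$ and $k$ modulo $n+1$, and they satisfy \eqref{Eq:Tsuda} and its constraints.
\end{thm}

\begin{proof}
The periodicity was noted above.
Fix $k$ and let plain letters denote values at $(\boldsymbol t,\tau_3^{-k-1}(\boldsymbol\xi))$, so that a tilde denotes values at $(q\boldsymbol t,\tau_3^{-k}(\boldsymbol\xi))$.
For $j=n-i+2k$ we have
\begin{align*}
	\overline f_{i,j}&=\varepsilon T_0\tilde u_{2i},&C_{i,j}&=\varepsilon T_0T_1\tilde\alpha_{2i},&
	\overline g_{i,j-1}&=\varepsilon T_1/\tilde v_{2i+1},&C_{i,j-1}&=\varepsilon^2T_0T_1/\tilde\alpha_{2i+1},\\
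	f_{i,j+2}&=T_0u_{2i},&C_{i,j+2}&=T_0T_1\alpha_{2i}/\varepsilon,&
	g_{i,j+1}&=T_1/v_{2i+1},&C_{i,j+1}&=T_0T_1/\alpha_{2i+1}.
\end{align*}
In particular
\[
	\frac{g_{i,j+1}+C_{i,j+1}/T_0}{g_{i,j+1}+T_1}=\chi_{2i+1},\qquad
	\frac{\overline f_{i,j}+\varepsilon T_0}{\overline f_{i,j}+C_{i,j}/T_1}=\tilde\chi_{2i}.
\]
So the equations \eqref{Eq:Tsuda} at $(i,j)$ and $(i,j-1)$ are the two equations \eqref{Eq:Tau3}.
The constraints on $C$ are \eqref{Eq:Tau3par}, and those on $f,g$ are the definitions of $t_0,t_1$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{Prop:Cycle}}\label{App:Cycle}

Keep the automorphism $\sigma=\sigma_C$ fixed.
We claim that the following description survives each of the mutations $\mu_{k_1},\dots,\mu_{k_{m-2}}$.
\begin{quote}
The vertices of $C$ not yet mutated form an admissible cycle.
Their coefficients are given by \eqref{Eq:Polygon} in terms of the remaining points of the polygon, and $\sigma$ acts on all other coefficients by \eqref{Eq:Sigma}.
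\end{quote}
Number the remaining points consecutively, so that \eqref{Eq:Rules} applies, and mutate at a vertex $k$ of the current cycle, whose length is at least three.
The path $k+1\to k\to k-1$ gives an arrow $k+1\to k-1$, and
\[
	\frac{y_{k-1}}{1+y_k^{-1}}=\frac{c_{k-2}-c_{k-1}}{c_{k-1}-c_{k+1}},\qquad
	y_{k+1}(1+y_k)=\frac{c_{k-1}-c_{k+1}}{c_{k+1}-c_{k+2}}.
\]
Thus the cycle loses the vertex $k$, and the polygon loses $c_k$ and its translates.
For the vertices outside the new cycle we use \eqref{Eq:Rules}.
\begin{itemize}
\item
The vertex $k$ now has arrows $k-1\to k\to k+1$, and $\sigma$ multiplies its coefficient $y_k^{-1}$ by $c_{k-1}/c_{k+1}$.
\item
If $a\to h\to b$ with $a\equiv k$, the new arrows are $a+1\to h\to b$, and $\sigma$ multiplies $y_h/(1+y_a^{-1})$ by $c_{a+1}/c_b$.
\item
If $a\to h\to b$ with $b\equiv k$, the new arrows are $a\to h\to b-1$, and $\sigma$ multiplies $y_h(1+y_b)$ by $c_a/c_{b-1}$.
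\end{itemize}
If $b=a+1$ in the last two cases, the two arrows cancel and the factor is $1$.
In every case the two ends remain less than a period apart.
Nothing else changes, except for arrows between outside vertices, which play no role.
This proves the claim.

Two vertices are left, say $0=k_{m-1}$ and $1=k_m$, with no arrow between them.
Every vertex $h$ joined to them has $0\to h\to1$ or $1\to h\to2\equiv0$.
The mutation $\mu_0$ reverses the arrow at $0$, so the resulting quiver $Q'$ is invariant under the transposition $(0,1)$.
By the last two cases above with $b=a+1$, $\sigma$ fixes all the new coefficients outside $\{0,1\}$.
Moreover $\sigma(y_0)=y_0c_1/c_{-1}=1/y_1$, so $\sigma$ exchanges the new coefficients $y_0^{-1}$ and $y_1$.

Hence the transposition takes the mutated seed $(Q',\boldsymbol y')$ to $(Q',\sigma(\boldsymbol y'))$.
Mutations commute with field automorphisms, so undoing them gives $(Q,\sigma(\boldsymbol y))$.
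\qed

\section{Proof of Theorem \ref{Thm:Weyl}}\label{App:Weyl}

\subsection*{Commutativity}

By \eqref{Eq:Conj}, it is enough to show that $s'_0$ commutes with $s_0$ and with every $r_j$.

\begin{lem}\label{Lem:Commute}
Let $I\subset\mathbb{Z}$ be an $N$-periodic set containing no two consecutive integers.
Let $g$ be an automorphism of $K$ which preserves $\mathbb{Q}(\alpha_0,\dots,\alpha_{N-1})$ and fixes $c_k/c_l$ for all $k,l\notin I$.
If $s'_0$ fixes $g(u_i)/u_i$ for all $i\in I$, then $g$ commutes with $s'_0$.
\end{lem}

\begin{proof}
Since $c_i=(c_{i-1}+u_ic_{i+1})/(1+u_i)$, the field $K$ is generated by the $\alpha_i$, the ratios $c_k/c_l$ $(k,l\notin I)$ and the $u_i$ $(i\in I)$.
The two maps commute on the $\alpha_i$, because $s'_0$ fixes them, and on the ratios, which $g$ fixes and $s'_0$ inverts.
Each map multiplies $u_i$ by a factor fixed by the other, so they commute on $u_i$ as well.
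\end{proof}

For $g=r_j$ take $I=j+N\mathbb{Z}$.
By \eqref{Eq:Inv}, $r_j$ fixes the sum $p_{k+1}+\dots+p_{k+N}$ for $k\notin I$, and hence the ratios $c_k/c_l$ for $k,l\notin I$.
The factor $r_j(u_j)/u_j=\alpha_j^{-1}$ is fixed by $s'_0$, so the lemma applies.

For $g=s_0$ take $I=2\mathbb{Z}$.
Let $(d_i)$ be the polygon of the cycle of $s_0$, numbered so that $\varrho(c_k/c_l)=d_{-k}/d_{-l}$.
Applying $\varrho$ to \eqref{Eq:Polygon} and \eqref{Eq:s}, we get $d_{i+N}=\beta_0d_i$ and
\[
	u_{2i}=\frac{d_{2i+1}-d_{2i}}{d_{2i}-d_{2i-1}},\qquad
	v_{2i+1}=\frac{d_{2i+2}-d_{2i+1}}{d_{2i+1}-d_{2i}},\qquad
	s_0(u_{2i})=u_{2i}\,\frac{d_{2i-1}}{d_{2i+1}}.
\]
The differences $\delta_i=d_{2i+1}-d_{2i-1}$ therefore satisfy
\begin{equation}\label{Eq:Key}
	\frac{\delta_{i+1}}{\delta_i}=v_{2i+1}\cdot(1+u_{2i+2})\cdot\frac1{1+u_{2i}^{-1}}.
\end{equation}
By \eqref{Eq:s} and \eqref{Eq:Rules}, $s'_0$ multiplies the three factors by
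\[
	\frac{c_{2i}}{c_{2i+2}},\qquad\frac{c_{2i+2}}{c_{2i+1}},\qquad\frac{c_{2i+1}}{c_{2i}},
\]
so it fixes their product.
Since $(\beta_0-1)\,d_{2i-1}=\delta_i+\dots+\delta_{i+n}$, it follows that $s'_0$ fixes $d_k/d_l$ for all odd $k,l$.
Conjugating by $\varrho$, we see that $s_0$ fixes $c_k/c_l$ for all odd $k,l$.
So the lemma applies again, and we also obtain
\begin{equation}\label{Eq:Product}
	s_0s'_0(u_{2i})=u_{2i}\,\frac{c_{2i+1}}{c_{2i-1}}\,\frac{d_{2i-1}}{d_{2i+1}}.
\end{equation}

\subsection*{The three groups}

All the generators are involutions.
If $j\neq i,i\pm1$, then $r_i$ and $r_j$ act by \eqref{Eq:r} on disjoint pairs of matrices, so they commute.
For the braid relations it suffices, by \eqref{Eq:Conj}, to treat $r_1,r_2$.
By \eqref{Eq:Inv}, both of them fix
\[
	S_1=P_1+P_2+P_3,\qquad S_2=P_1P_2+P_1P_3+P_2P_3,\qquad S_3=P_1P_2P_3.
\]
Since $P_i^2=e_i$, we have
\[
	P_1\,(S_2+e_1)=S_3+e_1S_1,\qquad(S_2+e_3)\,P_3=S_3+e_3S_1,
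\]
and the matrices $S_2+e_i$ are diagonal and invertible.
The element $(r_1r_2)^3$ fixes $e_1,e_2,e_3$, so it fixes $P_1$, $P_3$ and $P_2=S_1-P_1-P_3$.
It also fixes $P_4,\dots,P_N,\beta'_0,\beta'_1$, so it is the identity.

Thus $G$ is a quotient of $W(A^{(1)}_{2n+1})$.
By \eqref{Eq:Inv}, it acts on the $\alpha_i=e_i/e_{i+1}$ by the faithful representation of Section \ref{Sec:Cycle}.
Hence $G\cong W(A^{(1)}_{2n+1})$.
Finally, $s'_k$ inverts $\beta'_k$ and fixes $q=\beta'_0\beta'_1$, so $s'_1s'_0(\beta'_0)=q^{-2}\beta'_0$.
Therefore $s'_1s'_0$ has infinite order, and $H'\cong W(A_1^{(1)})$.
The same holds for $H=\varrho H'\varrho$.
\qed

\section{Proof of Theorem \ref{Thm:DS}}\label{App:DS}

The coefficients are recovered from $u_{2i}=-b_i/g_i$, $v_i=\alpha_i/u_i$ and
\begin{equation}\label{Eq:fratio}
	\frac{f_{i+1}}{f_i}=\frac{1+u_{2i+2}}{(1+u_{2i})\,u_{2i+1}\,u_{2i+2}},
\end{equation}
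so the change of variables is invertible.
We also have $g_i=-a_{i+1}v_{2i}=-p'_{2i}\,p_{2i+1}$, and the definitions of $t$ and $\beta_0$ give
\begin{equation}\label{Eq:beta}
	t\,\beta_0=q\prod_{i=0}^n\frac{b_i\,a_{i+1}}{g_i^2}.
\end{equation}

\subsection*{The time evolution}

Put $\theta=s_0s'_0$, and write a bar for $\tau_1=\theta\iota$.
This map fixes the $\alpha_i$, and we let it fix the $e_i$.
Since $t=c_{-1}/c_{N-1}$, we have $\theta(t)=1/t$ and $\overline t=\theta(q/t)=qt$.
As $\overline v_{2i}=\theta(u_{2i})$, equation \eqref{Eq:Product} reads
\begin{equation}\label{Eq:gg}
	g_i\,\overline g_i=b_i\,a_{i+1}\,\frac{c_{2i+1}}{c_{2i-1}}\,\frac{d_{2i-1}}{d_{2i+1}}.
\end{equation}
Multiplying over $i=0,\dots,n$ and using \eqref{Eq:beta}, we get $\prod\overline g_i=q^{-1}\prod g_i$.
So $\tau_1$ preserves \eqref{Eq:Norm}, which we now impose.
Then \eqref{Eq:beta} becomes $\beta_0=q^{n-1}t\prod_{k=0}^nb_ka_{k+1}$.

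Below, $\propto$ denotes equality up to a factor independent of the index.
We have $f_i\propto c_{2i-1}-c_{2i+1}$, and hence $F_i\propto c_{2i-1}$.
For $1\leq j\leq n$, equations \eqref{Eq:Norm}, \eqref{Eq:fratio} and \eqref{Eq:Key} give
\[
	\frac{\eta_{j+1}}{\eta_j}=\frac{f_{j+1}}{f_j}\,\frac{b_j\,a_{j+1}}{g_j\,g_{j+1}}
	=\frac{f_{j+1}}{f_j}\,u_{2j}\,u_{2j+2}\,\alpha_{2j+1}=\frac{\delta_{j+1}}{\delta_j}.
\]
Since $\delta_{j+n+1}=\beta_0\delta_j$, it follows that
\[
	G_i\prod_{k=1}^{i-1}b_ka_{k+1}\propto\delta_i+\dots+\delta_{i+n}\propto d_{2i-1}.
\]
Thus \eqref{Eq:gg} is the second equation of \eqref{Eq:DS}.

Next, we have
\[
	E_i=a_{i+1}(1+u_{2i})(1+v_{2i})=(p_{2i}+p_{2i+1})(p'_{2i}+p'_{2i+1}).
\]
So $f_i\,\iota(f_i)=E_i/E_{n+1}=qE_i/E_0$, and this quantity is fixed by $\iota$.
Applying $\theta$ gives $\theta(f_i)\overline f_i=q\overline E_i/\overline E_0$.
On the other hand, $\theta$ inverts the ratios of the $c_k$ with odd $k$, so
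\[
	\theta(f_i)=f_i\,\frac{c_{N-1}\,c_{N+1}}{c_{2i-1}\,c_{2i+1}}=f_i\,\frac{F_{n+1}\,F_1}{t\,F_i\,F_{i+1}}.
\]
This is the first equation of \eqref{Eq:DS}.
Conversely, \eqref{Eq:DS} determines $\overline g_i$ and $\overline f_i$, and hence $\tau_1$.

\subsection*{The symmetries}

By \eqref{Eq:Inv}, $r_{2j}$ fixes all $f_i$ and $g_i$, so it acts as $\tilde r_{2j}$.
Put $\Delta=p_N+p_{N+1}$.
Then
\begin{equation}\label{Eq:Dict}
	\frac{b_j-g_j}{f_j}=\Delta\,p'_{2j},\qquad\frac{b_{j-1}/g_{j-1}-1}{f_{j-1}}=-\frac{\Delta}{p_{2j-1}},
\end{equation}
so that $R_j^{baa}=-\Delta(p'_{2j-1}+p'_{2j})$ and $R_j^{bbb}=\chi_{2j-1}R_j^{baa}$.
The reflection $r_{2j-1}$ divides $u_{2j-2}$ and $v_{2j}$ by $\chi_{2j-1}$.
This gives the last two factors in \eqref{Eq:Back}, and shows that \eqref{Eq:Norm} is preserved.
By \eqref{Eq:r}, it adds
\[
	\frac{b_j-a_j}{p'_{2j-1}+p'_{2j}}=\Delta\,\frac{a_j-b_j}{R_j^{baa}}
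\]
to $p_{2j-1}$ and subtracts the same amount from $p_{2j}$.
Since
\[
	R_j^{bab}=R_j^{baa}+\frac{a_j-b_j}{f_{j-1}},\qquad R_j^{aaa}=R_j^{baa}-\frac{a_j-b_j}{f_j},
\]
it multiplies $\Delta f_{j-1}$ and $\Delta f_j$ by the first two factors in \eqref{Eq:Back}.
So it acts as $\tilde r_{2j-1}$.

Finally, let $(c'_i)$ be the polygon of the cycle $(v_i)$, with $c'_{i-1}-c'_i=p'_i$, and put $\omega=1-t/q$.
By \eqref{Eq:Dict}, the $j$-th summand in $R_i^*$ is $\Delta(p'_{2j}+p'_{2j+1})$.
Hence \eqref{Eq:Sum} gives $R_i^*+\omega=\omega c'_{2i-1}/p'_{2i}$ and $R_i^*=\omega c'_{2i}/p'_{2i}$.
Therefore
\[
	X_i\propto c'_{2i+1}\,(p_{2i+1}c'_{2i}+p_{2i+2}c'_{2i+2}),\qquad
	\frac{b_{i+1}R^*_{i+1}}{g_iR_i^*}=-\frac{c'_{2i+2}}{u_{2i+1}\,c'_{2i}}.
\]
By \eqref{Eq:s} and \eqref{Eq:Conj}, $s'_1(u_i)=u_ic'_{i-1}/c'_{i+1}$.
So $\pi s'_1$ replaces $p_i$ by $p_{i+1}c'_ic'_{i+1}$, up to a common factor.
It also sends $t$ to $q^2/t$ and $\alpha_i$ to $\alpha_{i+1}$.
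This proves \eqref{Eq:Pi}.
Writing the image of $e_i$ as $e_{i+1}/\lambda$ and multiplying the last formula of \eqref{Eq:Pi} over $i=0,\dots,n$, we find that \eqref{Eq:Norm} is preserved exactly when $\lambda^{n+1}=q^n\prod_{i=1}^{n+1}a_ib_i$.
\qed

\section{Proof of Theorem \ref{Thm:Garnier}}\label{App:Garnier}

With $z=x^2$ and $J=\operatorname{diag}(x,1)$ we have $\Lambda_i=J(x+P_{2i})(x+P_{2i-1})J^{-1}$.
Hence
\begin{equation}\label{Eq:Factor}
	A=D\,J\,(x+P_N)\cdots(x+P_1)\,J^{-1}.
\end{equation}
By \eqref{Eq:Inv}, $A$ is fixed by $r_1,\dots,r_{N-1}$, and so by $\gamma$ and $\gamma'$.
The relations $p_{i+N}=p_i/t$ and $p'_{i+N}=p'_it/q$ give $D\Lambda_{n+2}(z)=q^{-1}\Lambda_1(qz)D$.
Therefore
\[
	\pi^2(A(z))\,\Lambda_1(z)=D\,\Lambda_{n+2}(z)\cdots\Lambda_1(z)=q^{-1}\Lambda_1(qz)\,A(z).
\]
Applying $\gamma$ gives \eqref{Eq:Lax}.

The leading coefficient of $\Lambda_i$ is upper triangular and unipotent, and $\det(x+P_i)=z-e_i$.
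This gives (1) and (3), and also (4), because $\gamma(e_1)=e_N$ and $\gamma(e_2)=e_{n+1}$.
The matrix $A(0)$ is lower triangular with diagonal entries
\[
	\prod_{i=1}^{n+1}\frac{a_i}{u_{2i-1}},\qquad\frac1t\prod_{i=1}^{n+1}b_i\,u_{2i-1}.
\]
By \eqref{Eq:Norm}, we have $\prod_{i=1}^{n+1}b_iu_{2i-1}=(-1)^{n+1}q^{-n/2}$, which gives (2).

For (5), note that the two coordinate axes are eigenlines of the leading coefficient and of $A(0)$ respectively.
So the labeled data fix the basis up to a diagonal matrix, which only rescales all $p_i$ and all $p'_i$.
At $x^2=e_1$ the kernel of $(x+P_N)\cdots(x+P_1)$ is that of $x+P_1$, and is spanned by ${}^t(p_1,-x)$.
This determines $p_1$ and $p'_1=e_1/p_1$.
Removing this factor from \eqref{Eq:Factor} and repeating, we recover $P_1,\dots,P_N$.
Together with $t$ and $q$, they determine all $u_i,v_i$.
\qed

\end{document}
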